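# A short proof of the linear–quadratic dichotomy for ancient cylindrical Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamler and Lai proved that an ancient Ricci flow asymptotic to $\mathbb R^k\times S^{n-k}$ is either a shrinking cylinder or, in a harmonic map heat flow gauge, deviates from the cylinder to leading order by a linear or a quadratic mode. We give a short proof of this theorem. It replaces their PDE–ODI principle and mode analysis by one maximum principle estimate over a unit time step, iterated under a gauge-independent bound that is fixed in advance.

## 1. The theorem

Fix $k\ge1$ and $d=n-k\ge2$. Write $(x,y)$ for points of $\mathcal C=\mathbb R^k\times S^d$, and let $g_S$ be the round metric with $\mathrm{Ric}=\frac12g_S$. Put
$$\bar g_t=dx^2-t\,g_S,\qquad \bar g=\bar g_{-1},\qquad B_r=\{|x|<r\}\subset\mathcal C,\qquad \xi_r(x,y)=(rx,y).$$
For a Ricci flow $g_t$ put $\tau=-\log(-t)$ and $\tilde g_\tau=e^\tau g_t$. A *rescaled harmonic map heat flow* (rescaled HMHF) is a family $\phi_\tau=\xi_{e^{\tau/2}}\circ\chi_t$ with $\partial_t\chi_t=\Delta_{g_t,\bar g_t}\chi_t$. For a symmetric $k\times k$ matrix $c$ put
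$$q_c(x)=\frac{x^{T}cx-2\operatorname{tr}c}{2\sqrt2},\qquad W(c)=q_c\,g_S-\frac d{2\sqrt2}\sum_{i,l}c_{il}\,dx_i\otimes dx_l .$$

**Theorem** (Bamler–Lai [BL, Theorem 1.1]). *Let $(M,g_t)$ be a connected ancient Ricci flow with complete time-slices and bounded curvature on compact time intervals. Suppose that for some $p\in M$ the pointed manifolds $(M,\tilde g_\tau,p)$ converge smoothly to $(\mathcal C,\bar g)$ as $\tau\to-\infty$.*

*Then, after a translation of time, there is a rescaled HMHF of diffeomorphisms $\phi_\tau:\Omega_\tau\to B_{r(\tau)}$, with $p\in\Omega_\tau\subset M$ and $r(\tau)\to\infty$ as $\tau\to-\infty$, such that $u_\tau=(\phi_\tau)_*\tilde g_\tau-\bar g$ satisfies one of the following.*

**(a)** *$u_\tau=0$, and the flow is the round shrinking cylinder.*

**(b)** *$u_\tau=e^{\tau/2}\,\frac{b\cdot x}{\sqrt2}\,g_S+o(e^{\tau/2})$ for some nonzero $b\in\mathbb R^k$.*

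**(c)** *$u_\tau=W(c(\tau))+o(|\tau|^{-1})$, where $C^{-1}|\tau|^{-1}\le|c(\tau)|\le C|\tau|^{-1}$. In fact one may take $c(\tau)=P/(\sqrt2\,\tau)$ for a nonzero orthogonal projection $P$ of $\mathbb R^k$.*

*The error estimates hold in $C^m$ on every compact subset of $\mathcal C$, for every $m$.*

### Previous work

Such asymptotics were known earlier under symmetry and curvature assumptions [Br, ABDS, DDSZ], and for mean curvature flow [DZ, BL′]. Rigidity of cylinders is proved in [CM], and convergence to cylinders in a fixed gauge in [FL, Li]. The only proof of the theorem above that I know of is the one in [BL]. It has four main parts:

1. A local HMHF is built on domains that depend on the solution.
2. The PDE–ODI principle of [BL′] gives differential inequalities for the modes, with a cutoff radius that solves an auxiliary ODE.
3. Time is partitioned according to the dominant mode. A degree argument, using continuous approximations of a semicontinuous stopping time, makes the gauge modes vanish at the transition times.
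4. A hierarchy of higher mode estimates leads to the final ODE analysis.

### What is new

The proof is new. It rests on three observations.

- A perturbation of size $\delta$ in a polynomially weighted sup norm is *uniformly* of size $\delta^{1-o(1)}$ on $B_{|\log\delta|}$. On that ball the maximum principle gives a second-order expansion of the time-one map (§3).
- Let $D_j$ be the distance of $\tilde g_j$ from the cylinder, minimized over all charts. A majorant of $D_j$ fixes all cutoff radii before the gauge is chosen, and it bounds the geometric modes through the scalar curvature. So the gauge can be built without knowing which mode dominates (§4).
- The gauge in turn improves the bound on $D_j$. This gives $D_j=O(1/|j|)$ and then the theorem (§§5–6).

No result of [BL] or [BL′] is used, nor any entropy, Łojasiewicz inequality or Merle–Zaag lemma. The further results of [BL], such as the higher-order expansions and the Bryant asymptotics, are not reproved here.

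Several ideas are borrowed. The grafting construction is from [BK, BL]. That rescaling enlarges the region controlled by pseudolocality is used in [CM, BL′]. The weighted sup norm is from [BrK], and the topological selection of unstable parameters, which goes back to Ważewski, is used there and in [BL]. The distance $D_j$ and its iterative improvement are in the spirit of [Sz, Gh, Br]. The spectrum and the quadratic term in §2 appear in [BL]; we rederive them.

### Standard tools

**(T1) Pseudolocality** [Pe, §10.3; Lu]. Given $n$ and $v_0>0$ there is $\epsilon>0$ with the following property. Suppose a complete bounded-curvature Ricci flow has $|\mathrm{Rm}|\le r^{-2}$ on $B(q,r)$ and $\operatorname{vol}B(q,r)\ge v_0r^n$ at time $0$. Then $|\mathrm{Rm}|(q,t)\le(\epsilon r)^{-2}$ for $0\le t\le(\epsilon r)^2$.

**(T2) Shi's estimates with initial data** [MT, Theorem 3.29]. Suppose $|\mathrm{Rm}|$ is bounded on a relatively compact ball for a bounded time, and $|\nabla^l\mathrm{Rm}|$ is bounded there initially for $l\le m$. Then these derivatives stay bounded on the half ball.

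**(T3) Uniqueness** [CZ]. A complete bounded-curvature Ricci flow is determined by its initial metric.

We also use parabolic Schauder theory, Brouwer's fixed point theorem, and interpolation: if $|f|_{C^N(B_r)}\le C$ and $|f|\le\epsilon\le1$, with $r\ge1$, then $|f|_{C^l(B_r)}\le C'\epsilon^{1-l/N}$.

## 2. Three computations on the cylinder

Norms and derivatives on $\mathcal C$ refer to $\bar g$. If $\phi_\tau$ is a rescaled HMHF, then $h=\bar g+u$ solves the rescaled Ricci–DeTurck equation. By [Sh, Lemma 2.1], in an orthonormal frame with $\bar R_{iaja}=\overline{\mathrm{Ric}}_{ij}$, it reads
$$\begin{aligned}\partial_\tau h_{ij}={}&h^{ab}\nabla_a\nabla_bu_{ij}-h^{ab}(h_{il}\bar R_{jalb}+h_{jl}\bar R_{ialb})+h_{ij}-\tfrac12(\mathcal L_{x\cdot\partial_x}h)_{ij}\\&+h^{ab}h^{lm}\big(\tfrac12\nabla_iu_{la}\nabla_ju_{mb}+\nabla_au_{jl}\nabla_mu_{ib}-\nabla_au_{jl}\nabla_bu_{im}\\&\qquad\qquad-\nabla_ju_{la}\nabla_bu_{im}-\nabla_iu_{la}\nabla_bu_{jm}\big).\end{aligned}\tag{1}$$
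Thus $\partial_\tau u=Lu+Q(u)+O(|u|_{C^2}^3)$. Here $Q$ is a quadratic form in $(u,\nabla u,\nabla^2u)$ with parallel coefficients, and
$$L=\mathcal O+L_S,\qquad \mathcal O=\Delta_x-\tfrac12x\cdot\nabla_x,\qquad L_Su=\Delta_Su+\tfrac1{d-1}\big((\operatorname{tr}_Su)g_S-u|_{TS^d}\big).$$

The operator $L$ is self-adjoint for the weight $e^{-|x|^2/4}$. Hermite polynomials of degree $m$ have $\mathcal O$-eigenvalue $-m/2$. The operator $L_S$ equals $\Delta_S$ on the $dx_i\otimes dx_l$ components and $\Delta_S+1$ on multiples of $g_S$. It is negative on trace-free spherical tensors. It is also negative on mixed tensors, because $S^d$ has no parallel one-forms.

The nonnegative spectrum of $L$ is therefore as follows, where $\ell(y)$ is a first spherical harmonic and $H=\sum H_{il}\,dx_i\otimes dx_l$ is constant.

| eigenvalue | $1$ | $\frac12$ | $\lambda=\frac{d-2}{2(d-1)}$ | $0$ |
|---|---|---|---|---|
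| eigentensors | $g_S$ | $x_ig_S$ | $\ell g_S$ | $q_cg_S$ and $H$ |

Note that $\lambda=0$ if $d=2$, and $\frac14\le\lambda<\frac12$ otherwise.

We call the tensors $\kappa=H+\ell g_S$ *gauge modes*, since $\kappa=\mathcal L_X\bar g$ for $X=\frac12Hx-(d-1)\nabla\ell$. Decompose a symmetric tensor as
$$v=\beta+W(c)+\kappa+v^-,$$
where $\beta\in\operatorname{span}\{g_S,x_ig_S\}$ and $v^-$ is the negative spectral part. Let $\Pi_\Lambda$ be the projection onto the $\Lambda$-eigenspace, and $\Pi_+$ the projection onto the positive spectrum. Write $\mu=\ell g_S$ for the conformal part of $\kappa$, and $\omega=\Pi_0\kappa$ for its neutral part. Then $\Pi_0v=W(c)+\omega$.

We use the norm
$$\|v\|=\sum_{l\le100}\sup_{\mathcal C}\,(1+|x|)^{-3}|\nabla^lv|.$$
All these projections are bounded in it. The number $100$ only leaves room for interpolation.

Let $\Gamma_\kappa$ be the time-one flow of $X$. It is the product of a linear map and a conformal map of the sphere. For small $\kappa$,
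$$\|\Gamma_\kappa^*\bar g-\bar g-\kappa\|\le C\|\kappa\|^2,\qquad\|\Gamma_\kappa^*v\|\le C\|v\|.\tag{2}$$
The second bound also holds for translations of length at most $2$.

**Lemma 1.** *There is $\gamma>0$ with $\|e^{sL}v^-\|\le Ce^{-\gamma s}\|v\|$ for all $s\ge0$. In particular $\|e^{sL}v\|\le C\|v\|$ for $0\le s\le1$.*

*Proof.* By Mehler's formula, $e^{s\mathcal O}f(x)=F(e^{-s/2}x)$, where $F$ is the convolution of $f$ with a Gaussian of variance $2(1-e^{-s})$. So $\|F\|\le C\|f\|$, and $e^{s\mathcal O}$ is uniformly bounded.

On the negative spectral subspace of $L_S$, the semigroup $e^{sL_S}$ decays exponentially in every $C^l(S^d)$. The other eigenvalues of $L_S$ are $1,\lambda,0$. It therefore suffices to prove, for $m=3$ and $m=1$, that
$$\|e^{s\mathcal O}f\|\le Ce^{-ms/2}\|f\|\quad\text{if $f(x)$ is orthogonal to the polynomials of degree}<m.$$
Let $F_m$ be $F$ minus its Taylor polynomial of degree $m-1$ at $0$. Then $|\nabla^lF_m(x)|\le C\|f\|\,(|x|^{(m-l)_+}+|x|^3)$. Hence $\|F_m(e^{-s/2}\cdot)\|\le Ce^{-ms/2}\|f\|$. Finally, $e^{s\mathcal O}f$ is obtained from $F_m(e^{-s/2}\cdot)$ by projecting off the polynomials of degree $<m$, which is a bounded operation. ∎

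**Lemma 2.** *If $v=W(c)+\omega\in\ker L$, then $\Pi_0Q(v)=-\sqrt2\,W(c^2)$.*

*Proof.* Write $v=fg_S+H$ with $f=q_c+\ell$, where $\ell=0$ unless $d=2$. For $h=\bar g+v$ the curvature terms in (1) add up to $-g_S$, so they do not contribute to $Q$. Inserting $\nabla v=df\otimes g_S$ in the other terms gives
$$\begin{aligned}Q(v)={}&\tfrac d2\,df\otimes df+d\ell\otimes d\ell-df\otimes d\ell-d\ell\otimes df\\&-\big(|\nabla f|^2+H_{il}\partial_i\partial_lf+f\Delta_S\ell\big)g_S .\end{aligned}$$
The first line equals $\frac d2\,dq_c\otimes dq_c$, both when $\ell=0$ and when $d=2$. Since $\nabla q_c=cx/\sqrt2$ and $x_ix_l$ has mean $2\delta_{il}$, its projection is the constant tensor $\frac d2c^2$.

In the second line, $|\nabla q_c|^2=\sqrt2\,q_{c^2}+\text{const}$. The term $q_c\Delta_S\ell$ has mean zero in each of $x$ and $y$, so it projects to zero. The remaining terms are independent of $x$ and even in $y$, so they project to zero too. Thus $\Pi_0Q(v)=\frac d2c^2-\sqrt2\,q_{c^2}g_S$. ∎

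For a metric $h$ and a point $q$, let $E(h,q)$ be the value at $q$ of the intrinsic quantity $|\mathrm{Scal}-\frac d2|+|\nabla\mathrm{Scal}|+|\nabla^2\mathrm{Scal}|$.

**Lemma 3.** *Let $q\in\overline{B_2}$, and let $u$ be small in $C^4=C^4(B_3)$. Then $E(\bar g+u,q)\le C|u|_{C^4}$, and for all $\beta,c,\kappa$,*
$$\|\beta\|+|c|\le C\big(E(\bar g+u,q)+|u-\beta-W(c)-\kappa|_{C^4}+|u|_{C^4}^2\big).$$

*Proof.* The linearized scalar curvature is $-\Delta\operatorname{tr}u+\operatorname{div}\operatorname{div}u-\frac12\operatorname{tr}_Su$. It vanishes on gauge modes and sends $f(x)g_S$ to $-d(\Delta f+\frac12f)$. This map is injective on polynomials of degree at most $2$, and such a polynomial is determined by its 2-jet at $q$. Both inequalities now follow from Taylor's formula. ∎

## 3. Charts and one time step

In §§3–5, $(M,g_t)$ is any connected Ricci flow that is complete with bounded curvature on compact time intervals, and $p\in M$. Constants do not depend on the flow.

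**Definition.** For small $\delta>0$, a *$\delta$-chart* at the integer time $\tau=j$ is a pair $(\psi,v)$ such that:

- $v$ is a smooth tensor on all of $\mathcal C$ with $\|v\|\le\delta$;
- $\psi:B_r\to M$ is a smooth embedding, of *radius* $r\ge|\log\delta|$, whose image contains $p$;
- $\psi^*\tilde g_j=\bar g+v$ on $B_r$.

Its *offset* $z\in\mathbb R^k$ is the $x$-coordinate of $\psi^{-1}(p)$. Put
$$D_j=\inf\{\delta:\text{there is a $\delta$-chart at time $j$ with }|z|\le1\}.$$

Lemma 3 gives $E(\tilde g_j,p)\le CD_j$. By the same lemma, every $\delta$-chart at time $j$ with $|z|\le2$ then satisfies
$$\|\beta\|+|c|\le C\big(D_j+\|v^-\|+\delta^2\big).\tag{3}$$
Conversely, if a $\delta$-chart has $|z|\le\frac12$ and radius at least $1.4|\log\delta|$, then
$$D_j\le C\big(\|\beta\|+|c|+\|v^-\|\big)+\delta^{5/4}.\tag{4}$$
Indeed, $\psi\circ\Gamma_{-\kappa}$ has radius at least $\frac54|\log\delta|$ and offset of length at most $1$. By (2), its tensor $\Gamma_{-\kappa}^*(\bar g+v)-\bar g$ has norm at most $C\|v-\kappa\|+C\delta^2$.

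The next proposition contains all the nonlinear PDE estimates that we need.

**Proposition 4.** *Let $\delta$ be small, put $R=|\log\delta|$, and let $(\psi,v)$ be a $\delta$-chart at time $j$ with $|z|\le2$. Then there are embeddings $\psi_s:B_{0.94e^{s/2}R}\to M$ for $0\le s\le1$, with $\psi_0=\psi$, whose inverses form a rescaled HMHF on $[j,j+1]$. Their offsets $z_s$ and the tensors $u_s=\psi_s^*\tilde g_{j+s}-\bar g$ satisfy*
$$|z_s-e^{s/2}z|\le\tfrac1{10},\qquad|u_s-e^{sL}v|_{C^4}\le\delta^{7/4}.\tag{5}$$
*Moreover, there is a smooth tensor $v'$ on $\mathcal C$, equal to $u_1$ on $B_{1.4R}$, such that*
$$\|v'-e^Lv\|\le\delta^{7/4},\qquad\|\Pi_0(v'-v)+\sqrt2\,W(c^2)\|\le C\delta\|v-\Pi_0v\|+\delta^{11/4}.\tag{6}$$
*For fixed $\delta$, the* successor *$(\psi_1|_{B_{1.4R}},v')$ depends continuously on $(\psi,v)$ in the topology of smooth convergence on compact sets.*

*Proof.* Rescale so that $j=0$. Then $t=-e^{-s}\in[-1,-1/e]$. In this proof $o(1)$ refers to $\delta\to0$.

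**Step 1: $\psi^*g_t-\bar g_t=o(1)$ in $C^{97}(B_{0.99R})$, uniformly in $t$.**

Take any sequence of flows and charts with $\delta\to0$, and in each translate an arbitrary point of $B_{0.99R}$ to $x=0$. The domains exhaust $\mathcal C$. The initial metrics converge uniformly to $\bar g$ in $C^{100}$, because $\delta R^3\to0$. It suffices to prove local $C^{97}$ convergence to $\bar g_t$ on the whole time interval.

Suppose this is known on $[-1,t_*]$; it is true for $t_*=-1$. By (T1), on each compact set we eventually have $|\mathrm{Rm}|\le C$ for a further time $C^{-1}$, with $C$ dimensional. By (T2) and integration of $\partial_tg=-2\mathrm{Ric}$, the metrics are uniformly bounded in $C^{98}$ there.

Any subsequential limit is therefore a Ricci flow on $\mathcal C$ that starts at $\bar g$, is uniformly equivalent to $\bar g$, and is bounded in $C^{97}$. It satisfies $(\partial_t-\Delta)|\nabla\mathrm{Rm}|^2\le C|\nabla\mathrm{Rm}|^2$, so the maximum principle gives $\nabla\mathrm{Rm}=0$. Then $(g,\mathrm{Rm})$ solves an ODE at each point, and the limit is $\bar g_t$. Finitely many repetitions reach $t=-1/e$.

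**Step 2: the maps.**

Fix a cutoff $\eta$ with uniformly bounded derivatives, equal to $1$ on $B_{0.98R}$ and supported in $B_{0.99R}$. Put $\hat g_t=\eta\,\psi^*g_t+(1-\eta)\bar g_t$, and consider on all of $\mathcal C$ the problem
$$\partial_tF_t=\Delta_{\hat g_t,\bar g_t}F_t,\qquad F_{-1}=\mathrm{id}.$$
With $F_t=\exp X_t$ this is a uniformly parabolic system for the vector field $X_t$. It is solved by $X=0$ when $\hat g_t=\bar g_t$.

By Step 1 and the Ricci flow equation, $\partial_t^a\nabla^b(\hat g_t-\bar g_t)=o(1)$ for $2a+b\le97$. Schauder theory and the implicit function theorem in parabolic Hölder spaces give a solution with $X_t=o(1)$ in $C^{91}(\mathcal C)$. It is smooth and depends continuously on $\hat g$, and each $F_t$ is a diffeomorphism.

Set $\psi_s=\psi\circ F_t^{-1}\circ\xi_{e^{-s/2}}$ and
$$\mathcal R_\theta=\{0\le s\le1,\ |x|\le\theta e^{s/2}R\}.$$
On $\mathcal R_{0.97}$ the cutoff has no effect. So there $\psi_s^{-1}$ is a rescaled HMHF, $u$ solves (1), and $u=o(1)$ in $C^{90}$. Also $z_s=e^{s/2}z+o(1)$.

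**Step 3: a comparison principle.**

Suppose that $0\le w\le1$ on $\mathcal R_\theta$, that $w\le\epsilon^2$ at $s=0$, and that
$$\partial_sw+\tfrac12x\cdot\nabla w\le a^{il}\nabla_i\nabla_lw+Cw+\epsilon^2,\qquad0\le(a^{il})\le2.$$
The operator on the left annihilates $e^{-s}|x|^2$. So for large $C'$ the function
$$e^{C's}\Big(\epsilon^2+\exp\Big(1000\big(\sqrt{1+e^{-s}|x|^2}-\theta R\big)\Big)\Big)$$
is a supersolution, and it dominates $w$ on the parabolic boundary. Hence
$$w\le C(\epsilon^2+\delta^{10})\quad\text{on }\mathcal R_{\theta-0.01}.\tag{7}$$
This applies to $w=|f|^2$ whenever $|f|\le1$, $f=0$ at $s=0$, and $|(\partial_s-L)f|\le\epsilon$.

**Step 4: three applications of (7).**

By (1), $\partial_su+\frac12x\cdot\nabla u=h^{ab}\nabla_a\nabla_bu+O(|u|+|\nabla u|^2)$. In the equation for $w=|u|^2$, the term $-2h^{ab}\langle\nabla_au,\nabla_bu\rangle$ absorbs $C|u||\nabla u|^2$, since $u$ is small. So (7) gives $|u|\le C\delta R^3\le\delta^{0.99}$ on $\mathcal R_{0.96}$. Interpolation with the $C^{90}$ bound gives $|u|_{C^2}\le\delta^{0.96}$ there.

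Next let $U_s=e^{sL}v$. Then $|(\partial_s-L)(u-U)|\le C\delta^{1.92}$, so $|u-U|\le C\delta^{1.92}$ on $\mathcal R_{0.95}$. Interpolation gives $|u-U|_{C^4}\le\delta^{1.83}$, which proves (5).

Finally let $V_s=\int_0^se^{(s-s')L}Q(U_{s'})\,ds'$, so that $|V|\le C\delta^2(1+|x|)^6$. Then
$$|(\partial_s-L)(u-U-V)|\le|Q(u)-Q(U)|+C\delta^{2.88}\le C\delta^{2.79}.$$
Hence $|u-U-V|\le C\delta^{2.79}$ on $\mathcal R_{0.94}$.

**Step 5: the successor.**

Note that $0.94e^{1/2}>1.5$. Fix a cutoff $\eta'$ with uniformly bounded derivatives, equal to $1$ on $B_{1.4R}$ and supported in $B_{1.5R}$. Set
$$v'=U_1+\eta'(u_1-U_1).\tag{8}$$
Before rescaling, the equations for $u$ and $U$ have no drift term. So interior estimates bound each derivative of $u_1$ and $U_1$ uniformly on $B_{1.5R}$. Interpolating with $|u_1-U_1|\le C\delta^{1.92}$ gives the first bound in (6).

The Gaussian tail outside $B_{1.4R}$ is smaller than any power of $\delta$. Therefore
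$$\Pi_0(v'-v)=\Pi_0V_1+O(\delta^{2.79})=\int_0^1\Pi_0Q(U_s)\,ds+O(\delta^{2.79}).$$
Since $\|U_s-\Pi_0v\|\le C\|v-\Pi_0v\|$, Lemma 2 gives the second bound in (6). ∎

Translating a nearly optimal chart so that $z=0$, and then taking its successor, shows that
$$D_{j+1}\le CD_j\quad\text{whenever $D_j$ is small.}\tag{9}$$

## 4. The gauge

Let $I$ be an interval of integers that is bounded above. A *majorant* on $I$ is a positive sequence $\delta_j\ge D_j$ of one of two types:

- *slow:* $1\le\delta_{j+1}/\delta_j\le e^\alpha$, where $\alpha=\frac1{10}$;
- *exponential:* $\delta_j=e^{\alpha j}$, where $\alpha>0$ is irrational.

In both cases $\alpha\ne\lambda$. Constants may now depend on $\alpha$. Put $\sigma=\sum_{j\in I}\delta_j^{3/2}$, and note that $\delta_j\le\sigma^{2/3}$.

**Proposition 5.** *There is $K$ such that the following holds for every majorant with $\sigma$ sufficiently small. There are tensors $v_j$ with $\|v_j\|\le K\delta_j$ for $j\in I$, and embeddings $\psi_\tau$ whose inverses form a rescaled HMHF, with these properties whenever $j,j+1\in I$.*

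**(A)** *For $\tau=j+s\in[j,j+1]$, the map $\psi_\tau$ is defined on $B_{\frac12|\log\delta_j|}$, and $p\in\psi_\tau(B_1)$. On this ball, $u_\tau=\psi_\tau^*\tilde g_\tau-\bar g$ satisfies $|u_\tau-e^{sL}v_j|_{C^4}\le\delta_j^{3/2}$.*

**(B)** *$\|v_{j+1}-e^Lv_j\|\le\delta_j^{3/2}$.*

**(C)** *With $r_j=K\delta_j\|v_j-\Pi_0v_j\|+\delta_j^{5/2}$,*
$$c_{j+1}=c_j-\sqrt2\,c_j^2+O(r_j),\qquad\omega_{j+1}=\omega_j+O(r_j).$$

**(D)** *$D_i\le C\big(\|\beta_i\|+|c_i|+\|v_i^-\|+\delta_i^{5/4}\big)$ for $i=j+1$.*

We first record three consequences of (B) on a range $j_0\le j\le j_1$. Sum the negative part forward, using Lemma 1. Sum the positive part backward, using that the positive eigenvalues are at least $\frac14$. This gives
$$\|v_j^-\|\le Ce^{-\gamma(j-j_0)}\|v_{j_0}\|+C\delta_j^{3/2},\tag{10}$$
$$\|\Pi_+v_j\|\le Ce^{-(j_1-j)/4}\|v_{j_1}\|+C\sum_{j\le i<j_1}e^{-(i-j)/4}\delta_i^{3/2}.\tag{11}$$
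If $\|v_{j_0}\|$ and $\|v_{j_1}\|$ are at most $CK\delta_{j_1}$, then summing over $j$ gives
$$\sum_{j_0\le j<j_1}r_j\le CK^2\delta_{j_1}(\delta_{j_1}+\sigma).\tag{12}$$

*Proof of Proposition 5.* Assume first that $I$ is finite, with least element $j_0$. Until $K$ is chosen, the constants $C$ are independent of $K$.

**Initial charts.** Take a $2\delta_{j_0}$-chart at time $j_0$ whose offset has length at most $1$. Our parameters are a vector $z$ with $|z|\le1$ and, only if $\lambda>\alpha$, a conformal mode $\nu$ with $\|\nu\|\le(C_0+1)\delta_{j_0}$. If $\lambda<\alpha$ we put $\nu=0$.

Compose the chart with $\Gamma_\nu$ and with the translation that makes its offset equal to $z$. By (2) there is a dimensional $C_0$ such that, for small $\sigma$,
$$\|v_{j_0}-\nu\|+\|\mu_{j_0}-\nu\|\le C_0\delta_{j_0}.\tag{13}$$
For large $K$ these are $K\delta_{j_0}$-charts. We now take successors repeatedly, applying Proposition 4 at time $j$ with $\delta=K\delta_j$. For small $\sigma$, (6) gives (B) and (C) for as long as this process continues.

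The variables that we must control are
$$\zeta_j=(z_j,\mu_j),\qquad|\zeta|_j=\max\{|z|,\|\mu\|/\delta_j\},\qquad A\zeta=(e^{1/2}z,e^\lambda\mu).$$
Here the component $\mu$ is omitted if $\lambda<\alpha$.

**Claim.** *For suitable $K$, we have $\|v_j\|\le K\delta_j$ as long as $|\zeta_i|_i<2$ for all $i\le j$.* In particular the process then continues to time $j+1$.

Suppose the bound holds before time $j$. Then $\|v_j\|\le CK\delta_j$ by (B). We improve this for each component, taking $\sigma$ small in terms of $K$.

- By (10) and (13), $\|v_j^-\|\le C\delta_j$.
- By (3) and $D_j\le\delta_j$, we then have $\|\beta_j\|+|c_j|\le C\delta_j$.
- By (C), (12) and (13), $\|\omega_j\|\le C\delta_j$.
- If $d=2$, then $\mu_j$ is part of $\omega_j$. If $\lambda>\alpha$, then $\|\mu_j\|<2\delta_j$ by assumption. In the remaining case the majorant is exponential and $\lambda<\alpha$, so (B) gives $\|\mu_j\|\le C\sum_{i\le j}e^{\lambda(j-i)}\delta_i\le C\delta_j$.

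Thus $\|v_j\|\le C\delta_j$ with $C$ independent of $K$. Taking $K\ge C$ proves the claim.

**Choice of parameters.** Put $\varepsilon_i=\zeta_{i+1}-A\zeta_i$. Its $z$-component is at most $\frac1{10}$ by (5), and its $\mu$-component is at most $C\delta_i^{3/2}$ by (B). Since $\delta_i\le e^{\alpha(i-j)}\delta_j$ for $i\ge j$, we get for small $\sigma$
$$\sum_{i\ge j}|A^{j-i-1}\varepsilon_i|_j\le\tfrac1{10}\sum_{m\ge1}e^{-m/2}+C\sigma^{1/3}\le\tfrac12.\tag{14}$$
Such sums run over the indices $i<\max I$ for which $\varepsilon_i$ is defined.

Let $\eta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\eta_j=\prod_{i\le j}\eta(|\zeta_i|_i)$, understood as zero once a factor vanishes. By the claim and the continuity in Proposition 4, $\eta_j\varepsilon_j$ extends by zero to a continuous function of the parameters. By (13) and (14), the map
$$(z,\nu)\longmapsto(z,\nu)-\zeta_{j_0}-\sum_{i\ge j_0}A^{j_0-i-1}\eta_i\varepsilon_i$$
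sends the parameter set into itself. By Brouwer's theorem it has a fixed point. There the identity
$$\zeta_j=-\sum_{i\ge j}A^{j-i-1}\eta_i\varepsilon_i$$
holds for $j=j_0$. If it holds up to $j$, then $|\zeta_i|_i\le\frac12$ for $i\le j$ by (14). So $\eta_j=1$, and the identity follows for $j+1$.

Hence the process runs through all of $I$, with $|z_j|\le\frac12$. Consecutive pieces of HMHF agree at the integer times on the smaller domain and solve the same equation, so they fit together smoothly. Property (A) follows from (5). Property (D) follows from (4), because the chart at time $j+1$ has radius $1.4|\log(K\delta_j)|\ge1.4|\log(K\delta_{j+1})|$.

**Infinite intervals.** Apply the finite case on $[j_0,\max I]$ and let $j_0\to-\infty$. By interior estimates and (8), the tensors $u_\tau$ and $v_j$ have locally uniform bounds on all derivatives. The maps $\psi_\tau$ are isometric embeddings of $\bar g+u_\tau$ into $\tilde g_\tau$ with $p\in\psi_\tau(B_1)$, and the HMHF equation controls their time derivatives.

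So a subsequence converges smoothly on compact sets, and the limit maps are again embeddings. Properties (A)–(D) pass to the limit; for $e^{sL}$ and the projections use dominated convergence. ∎

## 5. Improving the distance to the cylinder

**Lemma 6.** *There is $T$ such that the following holds for all sufficiently small $\delta$. If $D_i\le\delta$ for $|i-j|\le N:=\lceil T/\delta\rceil$, then $D_j\le\delta/2$.*

*Proof.* Fix a large $T$, and let $o(\cdot)$ refer to $\delta\to0$. The constant majorant $\delta$ on $[j-N,j+N]$ has $\sigma=o(1)$, so Proposition 5 applies. By (10)–(12),
$$\|\beta_j\|+\|v_j^-\|=o(\delta),\qquad\sum_ir_i=o(\delta).$$

Fix $l$, and let $\vartheta_i$ be the $l$-th smallest eigenvalue of $c_i$. The function $\vartheta\mapsto\vartheta-\sqrt2\vartheta^2$ is increasing near $0$, and ordered eigenvalues are Lipschitz functions of the matrix. So (C) gives
$$\vartheta_{i'}-\vartheta_i=-\sqrt2\sum_{i\le m<i'}\vartheta_m^2+o(\delta)\qquad(i<i').$$

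Suppose $\vartheta_j<-T^{-1/4}\delta$. Then $\vartheta_i<-\frac12T^{-1/4}\delta$ for all $i\ge j$, and therefore $\vartheta_{j+N}\le-\frac14T^{1/2}\delta$. For large $T$ this contradicts $\|v_{j+N}\|\le K\delta$. The same argument backward in time excludes $\vartheta_j>T^{-1/4}\delta$.

Now (D) gives $D_j\le CT^{-1/4}\delta+o(\delta)\le\delta/2$. ∎

## 6. Proof of the theorem

The hypothesis gives $D_j\to0$ as $j\to-\infty$: take a Cheeger–Gromov chart and cut off its perturbation. So $D_j\le\delta$ for all $j\le j_*$, for some small $\delta$ and some $j_*$. Iterating Lemma 6 gives $D_j\le2^{-m}\delta$ for $j\le j_*-2^{m+1}T/\delta$. Hence $D_j=O(1/|j|)$, and
$$\rho_J=\sup_{j\le J}|j|D_j$$
is finite for very negative $J$. It decreases to a limit $\rho\ge0$ as $J\to-\infty$.

If $\rho_J>0$, then $\delta_j=\rho_J/|j|$ is a slow majorant on $\{j\le J\}$, and its $\sigma$ tends to $0$ as $J\to-\infty$. For very negative $J$, Proposition 5 therefore applies, with constants independent of $J$. By (11), and by (10) with $j_0\to-\infty$,
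$$\|v_j-\Pi_0v_j\|\le C\delta_j\big(\delta_j^{1/2}+e^{-(J-j)/10}\big).\tag{15}$$

In any ancient gauge from Proposition 5, interior estimates bound all derivatives of $u_\tau$ on compact sets as $\tau\to-\infty$. By interpolation, the error bounds obtained below thus hold in every $C^m$, with an arbitrarily small loss in the exponent.

### Case 1: $\rho>0$

Fix $J$. By (15), $v_j-\Pi_0v_j=O(|j|^{-3/2})$, so $r_j=O(|j|^{-5/2})$. Since $v_j\to0$, summing (C) from $-\infty$ gives $\omega_j=O(|j|^{-3/2})$. By (A),
$$u_\tau=W(c_{\lfloor\tau\rfloor})+O(|\tau|^{-3/2})\quad\text{on compact sets}.\tag{16}$$

By (C), the bounded matrices $w_j=\sqrt2\,j\,c_j$ satisfy
$$w_{j+1}=w_j+\frac{w_j-w_j^2}{j}+O(|j|^{-3/2}).\tag{17}$$
As in Lemma 6, each ordered eigenvalue $\vartheta_j$ of $w_j$ obeys the same recursion. With $\Phi(\vartheta)=\vartheta^2/2-\vartheta^3/3$ we get
$$\Phi(\vartheta_{j+1})-\Phi(\vartheta_j)=-\frac{\Phi'(\vartheta_j)^2}{|j|}+O(|j|^{-3/2}).$$
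Since $\Phi(\vartheta_j)$ is bounded, $\sum\Phi'(\vartheta_j)^2/|j|$ is finite and $\Phi(\vartheta_j)$ converges as $j\to-\infty$.

Because $\vartheta_{j+1}-\vartheta_j\to0$, the limit points of $\vartheta_j$ form an interval. The function $\Phi$ is constant on it, so it is a single point. This point is a zero of $\Phi'$, because $\sum1/|j|=\infty$. Thus each eigenvalue of $w_j$ tends to $0$ or $1$.

Let $P_j$ be the spectral projection of $w_j$ for the eigenvalues above $\frac12$. For very negative $j$ it is also the corresponding projection of $w_j+(w_j-w_j^2)/j$. So (17) gives $P_{j+1}-P_j=O(|j|^{-3/2})$, and $w_j$ converges to an orthogonal projection $P$.

If $P=0$, then (D) gives $|j|D_j\to0$, contrary to $\rho>0$. So $P\ne0$, and (16) is alternative **(c)**.

### Case 2: $\rho=0$

**The distance decays exponentially.** Suppose $\rho_J>0$. By (C), $|c_{j+1}-c_j|\le C\delta_j^2$. Summing from $-\infty$ gives $|c_j|\le C\rho_J\delta_j$. Then (D) and (15) give
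$$|j|D_j\le C\rho_J\big(\rho_J+\delta_j^{1/4}+e^{-(J-j)/10}\big)\qquad(j\le J).$$
So there is a fixed $N$ with $\rho_{J-N}\le\frac12\rho_J$ for all very negative $J$. This inequality is trivial if $\rho_J=0$. Consequently
$$\alpha_*=\sup\{\alpha:D_j=O(e^{\alpha j})\text{ as }j\to-\infty\}>0.$$

**Suppose $\alpha_*=\infty$.** For very negative $j$, (9) gives $D_j\le C^{j-i}D_i$ for all $i<j$. Letting $i\to-\infty$ shows that $D_j=0$. Then $\delta$-charts with $\delta\to0$ subconverge to an isometric embedding of $(\mathcal C,\bar g)$ into $(M,\tilde g_j)$. It is onto, since $\mathcal C$ is complete and $M$ is connected.

By (T3) the flow is $\bar g_t$. A time-independent isometry is an HMHF, and it gives $u_\tau=0$. This is alternative **(a)**.

**Suppose $\alpha_*<\infty$.** Choose an irrational $\alpha<\alpha_*$ so close to $\alpha_*$ that $\frac54\alpha>\alpha_*$ and $[\alpha,\alpha_*)$ contains no eigenvalue of $L$. Apply Proposition 5 with the majorant $e^{\alpha j}$ on a sufficiently remote half-line.

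For each eigenvalue $\Lambda\ge0$, (B) shows that $e^{-\Lambda j}\Pi_\Lambda v_j$ has increments $O(e^{(3\alpha/2-\Lambda)j})$. Sum them from $-\infty$ if $\Lambda<\frac32\alpha$, and from the last index if $\Lambda>\frac32\alpha$. Together with (10), this gives eigentensors $Y_\Lambda$ such that
$$v_j=\sum_{\Lambda\ge0}e^{\Lambda j}Y_\Lambda+O(e^{3\alpha j/2}).$$
Since $\|v_j\|\le Ke^{\alpha j}$, we have $Y_\Lambda=0$ for $\Lambda<\alpha$, and hence for $\Lambda<\alpha_*$. By (D),
$$D_j\le C\big(e^{j/2}\|Y_{1/2}\|+e^j\|Y_1\|\big)+O(e^{5\alpha j/4}).$$
The definition of $\alpha_*$ now forces $\alpha_*\in\{\frac12,1\}$ and $Y_{\alpha_*}\ne0$. By (A), there is $\alpha'>\alpha_*$ with
$$u_\tau=e^{\alpha_*\tau}Y_{\alpha_*}+O(e^{\alpha'\tau})\quad\text{on compact sets}.$$
If $\alpha_*=\frac12$, this is alternative **(b)**. If $\alpha_*=1$, it reads
$$u_\tau=ae^\tau g_S+o(e^\tau),\qquad a\ne0.\tag{18}$$

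### The time translation

We have shown that every flow as in the theorem satisfies (a), (b), (c) or (18), without translating time. In the last three cases, Lemma 3 gives $E(\tilde g_\tau,p)\ge C^{-1}e^\tau$ for very negative $\tau$.

Suppose (18) holds. At $(p,t)$ we then have
$$\mathrm{Scal}=\frac d{2(a-t)}+o(|t|^{-2}),\qquad|\nabla\mathrm{Scal}|=o(|t|^{-5/2}),\qquad|\nabla^2\mathrm{Scal}|=o(|t|^{-3}).$$
The translated flow $g'_t=g_{t+a}$ satisfies the hypotheses of the theorem, and these estimates say that $E(\tilde g'_\tau,p)=o(e^\tau)$. So $g'$ satisfies (a). This completes the proof. ∎

**Remark.** Lemma 6 also gives the rigidity theorem of [BL] for smooth flows. Suppose $(p,t)$ is the center of a sufficiently fine neck at scale $\sqrt{-t}$ for every $t<0$. Then $\sup_{j\in\mathbb Z}D_j$ is small and at most half of itself. So it vanishes, and the flow is the shrinking cylinder.

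## References

[ABDS] S. Angenent, S. Brendle, P. Daskalopoulos, N. Šešum, *Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow*, Comm. Pure Appl. Math. 75 (2022).

[BK] R. Bamler, B. Kleiner, *Uniqueness and stability of Ricci flow through singularities*, Acta Math. 228 (2022).

[BL] R. Bamler, Y. Lai, *Cylindrical Ricci flows and the PDE–ODI principle*, arXiv:2611.29246.

[BL′] R. Bamler, Y. Lai, *The PDE–ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.

[Br] S. Brendle, *Ancient solutions to the Ricci flow in dimension 3*, Acta Math. 225 (2020).

[BrK] J. Bricmont, A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994).

[CM] T. Colding, W. Minicozzi, *Singularities of Ricci flow and diffeomorphisms*, arXiv:2109.06240.

[CZ] B.-L. Chen, X.-P. Zhu, *Uniqueness of the Ricci flow on complete noncompact manifolds*, J. Differential Geom. 74 (2006).

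[DDSZ] Daskalopoulos, Du, Šešum, Zhao, *Unique asymptotics of $SO(k)\times SO(n-k+1)$ symmetric ancient ovals of Ricci flow*, arXiv:2607.03383.

[DZ] W. Du, J. Zhu, *Spectral quantization for ancient asymptotically cylindrical flows*, arXiv:2211.02595.

[FL] H. Fang, Y. Li, *Strong uniqueness of tangent flows at cylindrical singularities in Ricci flow*, arXiv:2510.20320.

[Gh] S. Ghosh, *Cylindrical tangent flows in mean curvature flow*, arXiv:2508.05517.

[Li] Y. Li, *Strong uniqueness of generalized cylindrical tangent flows*, arXiv:2611.41106.

[Lu] P. Lu, *A local curvature bound in Ricci flow*, Geom. Topol. 14 (2010); arXiv:0906.3784, Theorem 2.

[MT] J. Morgan, G. Tian, *Ricci Flow and the Poincaré Conjecture*, Clay Math. Monographs 3, AMS, 2007.

[Pe] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[Sh] W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989).

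[Sz] G. Székelyhidi, *Uniqueness of certain cylindrical tangent cones*, arXiv:2012.02065.
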